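# The interpolation inequality along Wasserstein geodesics from a single Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kell's Jacobian interpolation inequality for optimal transport on Finsler manifolds. One argument covers all costs $d^p/p$ with $1<p<\infty$, the Orlicz costs, and irreversible metrics. We break the transport geodesic at time $t$ and take the Hessian of the broken cost, minus the potential, at its minimum. This one block matrix shows that the target is not a cut point, identifies both distortion coefficients, and gives the inequality.

## 1. The theorem

Let $(M,F)$ be a connected, forward complete, smooth Finsler manifold of dimension $n$. Its distance $d$ need not be symmetric. Let $\mu$ be a measure with smooth positive density. Determinants of maps between tangent spaces are taken with respect to $\mu$.

**Costs.** Let $L:[0,\infty)\to[0,\infty)$ be strictly convex and $C^1$, smooth on $(0,\infty)$, with $L(0)=L'(0)=0$. The main example is $L(r)=r^p/p$. Put
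$$c_s(a,b)=s\,L\big(d(a,b)/s\big)\quad(s>0),\qquad c=c_1 .$$
A function $\phi:M\to\mathbb R$ is *$c$-concave* if $\phi=\inf_b\,\big(c(\cdot,b)-\psi(b)\big)$ for some $\psi:M\to\mathbb R\cup\{-\infty\}$.

**Transport maps.** Let $\Lambda:TM\to T^*M$ be the fibre derivative of $L\circ F$. It is injective, because $L\circ F$ is strictly convex on each fibre. Write $K=\Lambda^{-1}$. The fibre derivative of $\Lambda$ at $u\neq0$ is
$$L''(F)\,F_u\otimes F_u+L'(F)\,F_{uu}.$$
Here $F_{uu}\ge0$ has kernel $\mathbb Ru$, so this matrix is invertible exactly when $L''(F(u))>0$. In that case we call the covector $\Lambda(u)$ *admissible*. Thus the admissible covectors are the nonzero covectors near which $K$ is defined and smooth. For $L(r)=r^p/p$, every nonzero covector is admissible.

Set
$$e_s(a,\xi)=\exp_a(sK\xi),\qquad T_s(a)=e_s(a,-d\phi_a).$$

We call $\phi$ *twice differentiable at $x$* if, in a chart, $\phi(a)=\hat\phi(a)+o(|a-x|^2)$ for a polynomial $\hat\phi$ of degree at most two. If also $-d\phi_x$ is admissible, define
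$$dT_s=\partial_ae_s-\partial_\xi e_s\,D^2\phi(x),\qquad \mathbf J_s(x)=|\det dT_s|. \tag{1}$$
So $dT_s$ is the derivative at $x$ of the smooth map $a\mapsto e_s(a,-d\hat\phi_a)$.

**Distortion.** Let $Z_t(a,b)$ be the set of points $m$ with $d(a,m)=t\,d(a,b)$ and $d(m,b)=(1-t)\,d(a,b)$. For sets of endpoints, take unions. With $B^+$ and $B^-$ denoting forward and backward balls, put
$$\mathfrak v_t^<(x,y)=\lim_{r\to0}\frac{\mu\big(Z_t(x,B_r^+(y))\big)}{\mu\big(B^+_{tr}(y)\big)},\qquad
\mathfrak v_t^>(x,y)=\lim_{r\to0}\frac{\mu\big(Z_t(B_r^-(x),y)\big)}{\mu\big(B^-_{(1-t)r}(x)\big)}.$$

**Theorem 1.** *Let $\phi$ be $c$-concave and twice differentiable at $x$, with $-d\phi_x$ admissible. Then $y=T_1(x)$ is neither $x$ nor a cut point of $x$. For $0<t<1$, both limits above exist and are positive, and*
$$\mathbf J_t(x)^{1/n}\ \ge\ (1-t)\,\mathfrak v_t^>(x,y)^{1/n}+t\,\mathfrak v_t^<(x,y)^{1/n}\,\mathbf J_1(x)^{1/n}. \tag{2}$$

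For $L(r)=r^p/p$, admissibility says only that $d\phi_x\ne0$, and this is Kell's main theorem [K, Theorem 3.13]. For general $L$ it is his Orlicz version [K, Theorem A.21]. Admissibility is implicit there, since his Jacobian is defined by differentiating $K$. Remark 3 below checks that his Jacobian equals (1).

## 2. Earlier proofs, and what is new

For the quadratic cost, (2) is due to Cordero-Erausquin, McCann and Schmuckenschläger [CMS1] on Riemannian manifolds, and to Ohta [O] on Finsler manifolds. Kell [K] extended it to the costs above. The proofs I know follow one of two routes.

The first route [CMS1, O, K] uses the Hessian of $c(\cdot,y)$, so it must first show that this Hessian exists. It proves that second differences of the cost are unbounded below at a cut point, using a perturbed Jacobi field and the second variation formula. Separate lemmas then give formulas for the distortion coefficients and two positivity statements.

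The second route uses matrices of Jacobi fields [CMS2], [V, Chapter 14]. Barilari and Rizzi [BR] developed it into a proof on ideal sub-Riemannian manifolds. Their proof rests on a positivity lemma for these matrices and also yields avoidance of the cut locus. Recent extensions treat sub-Finsler manifolds [Li] and linear-quadratic costs [RS].

A related result is that the condition $CD_p(K,N)$ does not depend on $p$ in non-branching spaces [ACCMS]. It concerns model coefficients rather than the pointwise inequality (2).

**The new contribution is the proof.** We keep the intermediate point as a free variable. The broken cost is then smooth whether or not $y$ is a cut point, and the preparatory results become unnecessary.

| Ingredient in [K] | Replacement |
|---|---|
| Cut-locus lemmas 3.1 and A.10 (index form, second variation, Chern connection, tangent curvature) | A null vector of a nonnegative matrix lies in its kernel |
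| Distortion formulas 3.9, 3.10 and A.18 | Change of variables in $Z_t$ |
| Positivity statements 3.11(2) and 3.15, and their Orlicz versions | The Hessian at one minimum |
| Rescaling computations in 3.13 and A.21 | One linear relation, (8) below |

Several ideas are borrowed.

- The final use of Minkowski's determinant inequality comes from McCann's Euclidean argument and [CMS1]. The two matrices to which we apply it turn out to be those of [CMS1], up to scaling.
- Broken geodesics go back to Morse. That the Hessian in the break point detects conjugacy is known from heat kernel asymptotics [BBN].
- The Schur complement of the broken Riemannian action appears in [OAI, §3], where it is computed with Jacobi matrices for a regularity problem.
- Kim and Pass [KP] use first and second order conditions at a barycentre to prove a related Jacobian inequality.

## 3. Standard facts

Geodesics have constant speed. Let
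$$\Omega=\{(a,b): b\notin \operatorname{Cut}(a)\cup\{a\}\}.$$
We use the following textbook facts [BCS, Chapters 5–8]. They involve no transport, and the earlier Finsler proofs use them too.

**(G1)** Closed forward balls are compact, and any two points are joined by a minimizing geodesic $[0,1]\to M$. The set $Z_t(a,b)$ consists of the time-$t$ points of these geodesics.

**(G2)** For $a\ne b$, we have $(a,b)\in\Omega$ if and only if the minimizing geodesic from $a$ to $b$ is unique and $d\exp_a$ is invertible at its initial velocity $V(a,b)$. The endpoints of a nonconstant *proper* subsegment of a minimizing geodesic form a pair in $\Omega$.

**(G3)** The set $\Omega$ is open, and $V$ is a diffeomorphism from $\Omega$ onto an open subset of $TM\setminus0$. Hence $c_s$ and $Z_t(a,b)=\exp_a(tV(a,b))$ are smooth on $\Omega$. If $(a,b)\in\Omega$ and $\sigma:[0,s]\to M$ is the minimizing geodesic from $a$ to $b$, the first variation formula gives
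$$\partial_ac_s(a,b)=-\Lambda(\dot\sigma(0)),\qquad \partial_bc_s(a,b)=\Lambda(\dot\sigma(s)). \tag{3}$$

We also use Minkowski's determinant inequality: for symmetric $n\times n$ matrices $R,S\ge0$,
$$\det(R+S)^{1/n}\ge(\det R)^{1/n}+(\det S)^{1/n}.$$

## 4. The proof

**Lemma 2.** *Let*
$$H=\begin{pmatrix}A&-B\\-B^{\mathsf T}&C\end{pmatrix}$$
*be symmetric and nonnegative, with $n\times n$ blocks and $B$ invertible. Then $C$ is invertible, and $X=B^{-1}A$ and $P=C^{-1}B^{\mathsf T}$ satisfy*
$$|\det X|^{1/n}\ge|\det P|^{1/n}+|\det(X-P)|^{1/n}.$$

*Proof.* If $k^{\mathsf T}Ck=0$, then $(0,k)$ is a null vector of $H\ge0$, so it lies in the kernel of $H$. Thus $Bk=0$, and $k=0$. Hence $C>0$ and $BP=BC^{-1}B^{\mathsf T}>0$.

Evaluating the form $H$ on $(h,Ph)$ gives $A-BP\ge0$. Apply Minkowski's inequality to $A=BP+(A-BP)$ and divide by $|\det B|^{1/n}$. ∎

*Proof of Theorem 1.* Fix $t\in(0,1)$. Put $v=K(-d\phi_x)$ and
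$$G(a,m,b)=c_t(a,m)+c_{1-t}(m,b).$$
The triangle inequality and the convexity of the increasing function $L$ give
$$c(a,b)\le G(a,m,b),\qquad\text{with equality if } m\in Z_t(a,b). \tag{4}$$

**Step 0. A contact point.** We find a point $y\neq x$ such that
$$c(\cdot,y)-\phi\ \text{ has a minimum at }x. \tag{5}$$
Step 1 will show that $y=T_1(x)$.

By $c$-concavity there are points $b_k$ with
$$c(x,b_k)-c(a,b_k)\le\phi(x)-\phi(a)+1/k\qquad\text{for all }a. \tag{6}$$
Any limit point $y$ of $(b_k)$ satisfies (5). Also $y\ne x$, since otherwise $\phi(a)-\phi(x)\le L(d(a,x))=o(d(a,x))$ would force $d\phi_x=0$.

When $M$ is noncompact, we must check that a limit point exists. Let $r=F(v)$. The covector $-d\phi_x$ has dual norm $L'(r)<L'(r+1)$. So there is $\varepsilon\in(0,1)$ such that $\phi(x)-\phi(a)\le\varepsilon L'(r+1)$ whenever $d(x,a)=\varepsilon$. If $d(x,b_k)\ge r+3$, choose such a point $a$ on a minimizing geodesic from $x$ to $b_k$. Then (6) gives
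$$\varepsilon L'(r+2)\le\varepsilon L'(r+1)+1/k,$$
which fails for large $k$. So $(b_k)$ stays in a compact ball.

**Step 1. The Hessian.** Let $\gamma$ be any minimizing geodesic from $x$ to $y$, and let $z=\gamma(t)$. By (G2), the pairs $(x,z)$ and $(z,y)$ lie in $\Omega$, so $G$ is smooth near $(x,z,y)$. Use charts centred at $x$, $z$ and $y$ in which $\mu$ has density $1$ at the centre. By (4) and (5),
$$(a,m)\longmapsto G(a,m,y)-\phi(a)\quad\text{has a minimum at }(x,z).$$

Its derivative in $a$ vanishes there, so $\Lambda(\dot\gamma(0))=-d\phi_x$ by (3). Hence $\dot\gamma(0)=v$. Therefore $\gamma$ is unique and $y=T_1(x)$.

Its Hessian is a nonnegative matrix of the form in Lemma 2, with
$$A=G_{aa}-D^2\phi(x),\qquad B=-G_{am},\qquad C=G_{mm}.$$
By (3), $B$ is the derivative at $z$ of $m\mapsto\Lambda(V(x,m)/t)$. This map is a local diffeomorphism, by (G3) and admissibility. So Lemma 2 applies, and we may set
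$$P=C^{-1}B^{\mathsf T},\qquad Q=-C^{-1}G_{mb}.$$

**Step 2. One linear relation.** Let $u\in TM$ be near $v$, and let $a,m,b$ be the points of $s\mapsto\exp(su)$ at times $0,t,1$. Since $V(\Omega)$ is open, the pieces of this geodesic on $[0,t]$ and $[t,1]$ are both minimizing, with endpoint pairs in $\Omega$. They have the same velocity at $m$. Hence (3) gives
$$G_a(a,m,b)=-\Lambda(u),\qquad G_m(a,m,b)=0. \tag{7}$$
Differentiate the second identity at $u=v$. For every variation of $u$ we get $-B^{\mathsf T}\delta a+C\,\delta m+G_{mb}\,\delta b=0$, that is,
$$\delta m=P\,\delta a+Q\,\delta b. \tag{8}$$

**Step 3. Three choices of $u$.**

*(i) Take $u\in T_xM$.* Then (8) reads
$$t\,d(\exp_x)_{tv}=Q\,d(\exp_x)_v.$$
The left side is invertible because $(x,z)\in\Omega$. So $Q$ and $d(\exp_x)_v$ are invertible. Since $\gamma$ is unique, (G2) gives $(x,y)\in\Omega$.

*(ii) Take $u=V(a,b)$, with $(a,b)$ near $(x,y)$.* Then $m=Z_t(a,b)$. By (8), the invertible matrices $P$ and $Q$ are the two partial derivatives of $Z_t$ at $(x,y)$. As $r\to0$, the measure of a forward or backward $r$-ball with fixed centre is asymptotic to a positive constant times $r^n$. Change of variables therefore gives
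$$\mathfrak v_t^>(x,y)=\frac{|\det P|}{(1-t)^n}>0,\qquad \mathfrak v_t^<(x,y)=\frac{|\det Q|}{t^n}>0. \tag{9}$$

*(iii) Take $u=K(-d\hat\phi_a)$, with $a$ near $x$.* Then (8) reads $dT_t=P+Q\,dT_1$. The first identity in (7) becomes $G_a=d\hat\phi_a$. Differentiating it gives $G_{aa}-B\,dT_t=D^2\phi(x)$, that is, $dT_t=B^{-1}A$.

Lemma 2 now yields
$$|\det dT_t|^{1/n}\ge|\det P|^{1/n}+|\det(Q\,dT_1)|^{1/n}.$$
By (9), this is (2). ∎

**Remark 3 (agreement with Kell's Jacobian).** Let $y_s=T_s(x)$ with $0<s\le1$. We have shown that $(x,y_s)\in\Omega$. By (3), $e_s(a,-\partial_ac_s(a,y_s))=y_s$ for $a$ near $x$. Differentiating gives $\partial_ae_s=\partial_\xi e_s\,\partial_a^2c_s$, so (1) becomes
$$dT_s=\partial_\xi e_s\; D^2\big(c_s(\cdot,y_s)-\phi\big)(x).$$
This is the definition in [K]. There, $c_s$ and $\phi$ are both multiplied by $s^{p-1}$, or by $s^{-1}$ in the Orlicz case. The covector variable is rescaled by the same factor, and the two factors cancel.

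## 5. The inequality for densities

The proof of Theorem 1 is complete. We now show that it applies almost everywhere to the mass moved by an optimal transport, and deduce the density form of the inequality. The argument follows standard lines (compare [CMS1] and [V]). We include it so that this form too is independent of the lemmas of [K].

Besides Rademacher's theorem, we use three general results.

- **Kantorovich duality** [V, Theorem 5.10]. Let $\mu_0,\mu_1$ be compactly supported probability measures and $Y=\operatorname{supp}\mu_1$. Optimal plans exist. There is a continuous $\psi$ on $Y$ such that, with $\phi=\min_{b\in Y}(c(\cdot,b)-\psi(b))$, every optimal plan is concentrated on the closed set
$$\Gamma=\{(a,b)\in M\times Y:\phi(a)+\psi(b)=c(a,b)\}.$$
- **Alexandrov's theorem** [V, Theorem 14.25]. At almost every point, a semiconcave function is twice differentiable, and its Hessian is the derivative of its gradient, restricted to the set where the gradient exists.
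- **The area formula** [F, 3.1.8 and 3.2.5]. If a map $T$ on a Borel set $S$ is differentiable relative to $S$ at every point, then for Borel $g\ge0$,
$$\int_S g(T)\,|\det dT|\,d\mu=\int_M g(b)\,\#\big(S\cap T^{-1}(b)\big)\,d\mu(b).$$

**Corollary 4.** *Assume $L''>0$ on $(0,\infty)$. Let $\mu_i=\rho_i\mu$, $i=0,1$, be compactly supported probability measures, and let $\phi$ be as above. Then $T_1$ induces the unique optimal plan. For $0<t<1$, the measure $\mu_t=(T_t)_*\mu_0$ has a density $\rho_t$, and for $\mu_0$-almost every $x$, with $y=T_1(x)$,*
$$\rho_t(T_t(x))^{-1/n}\ge(1-t)\left(\frac{\mathfrak v_t^>(x,y)}{\rho_0(x)}\right)^{1/n}+t\left(\frac{\mathfrak v_t^<(x,y)}{\rho_1(y)}\right)^{1/n}.$$
*Both distortion coefficients are taken to be $1$ when $y=x$.*

For $L(r)=r^p/p$, the curve $(\mu_t)$ is the $p$-Wasserstein geodesic. For the Orlicz–Wasserstein geodesic, apply the corollary to $L(\cdot/\lambda)$, where $\lambda>0$ is the Orlicz–Wasserstein distance from $\mu_0$ to $\mu_1$.

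*Proof.* **The map.** The function $\phi$ is locally Lipschitz, so it is differentiable on a Borel set $D$ of full measure. Let $a\in D$ and $(a,b)\in\Gamma$. If $b=a$, then $d\phi_a=0$, as in Step 0. If $b\ne a$, the first order argument of Step 1 gives $\Lambda(\dot\gamma(0))=-d\phi_a$ for every minimizing geodesic $\gamma$ from $a$ to $b$, and this covector is admissible. In both cases $b=T_1(a)$, and $s\mapsto T_s(a)$ is the only minimizing geodesic from $a$ to $b$. This proves the first assertion.

**Second derivatives.** Let $x\in D$ with $d\phi_x\ne0$. For each $a$ near $x$, choose $b$ with $(a,b)\in\Gamma$ and choose $m(a)\in Z_t(a,b)$. Compactness and the uniqueness just proved give $m(a)\to T_t(x)$ as $a\to x$.

Since $(x,T_t(x))\in\Omega$, there is a coordinate ball $U$ about $x$ on which the functions $c_t(\cdot,m(a))$, $a\in U$, have uniformly bounded Hessians. By (4), each of them, plus a constant, touches $\phi$ from above at $a$. So $\phi$ is semiconcave on $U$.

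By Alexandrov's theorem, $M$ is therefore the union of a null set and two Borel sets $D_0,D_1\subset D$ with these properties:

- On $D_1$, Theorem 1 applies, and $dT_s$ is the derivative of $T_s|_D$.
- On $D_0$, we have $d\phi=0$ and $T_s=\mathrm{id}$. Here we put $\mathbf J_s=1$, so (2) holds trivially.

**Injectivity of $T_t$ on $D$.** Suppose $T_t(a)=T_t(a')=m$, and put $b=T_1(a)$ and $b'=T_1(a')$. By (4),
$$c(a,b')+c(a',b)\le G(a,m,b')+G(a',m,b)=c(a,b)+c(a',b').$$
The right side equals $\phi(a)+\psi(b')+\phi(a')+\psi(b)$. This forces $(a,b')\in\Gamma$, so $b'=b$. If $m=b$, both geodesics are constant and $a=a'$. Otherwise they agree on $[t,1]$ by (G2), and uniqueness for the geodesic equation gives $a=a'$.

**Densities.** On $D_0\cup D_1$, the map $T_t$ is injective, and $\mathbf J_t>0$ by (2). The area formula shows that $\mu_t$ has a density, with
$$\rho_t(T_t)\,\mathbf J_t=\rho_0\quad\text{almost everywhere}.$$
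For every Borel $S\subset D_0\cup D_1$, it also gives
$$\int_S\rho_0\,d\mu\le\mu_1(T_1(S))\le\int_S\rho_1(T_1)\,\mathbf J_1\,d\mu.$$
Hence $\rho_1(T_1)\,\mathbf J_1\ge\rho_0$ almost everywhere. Substitute these two relations into (2) and divide by $\rho_0^{1/n}$. ∎
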